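\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\title{Fluctuation of a Gaussian surface capturing large volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}^2}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\vol{{\rm vol}}
\def\conv{{\rm conv}}
\def\rin{{\rm R}_{\rm in}}
\def\rout{{\rm R}_{\rm out}}
\def\MLR{{\rm MLR}}
\def\pl{L^{O(1)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We consider the closed random surface in $\R^3$ formed by three independent Gaussian free fields on the sphere, smoothed at scale $1/N$, and condition it to capture the volume of a ball of radius $R=\alpha N$. This is a three-dimensional version of the Brownian loop model of a phase boundary proposed by Shlosman and studied by Hammond and Peres. For every $\alpha>0$, we prove that the inradius and outradius differ from $R$ by $(\sqrt{2/\pi}+o(1))\log N$, and that the radial displacement converges to the Gaussian field predicted by capillary wave theory. The maximum local roughness is $(\sqrt{3/\pi}+o(1))\log N$, and the longest segment in the boundary of the convex hull has length of order $\sqrt{N\log N}$.

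\section{Introduction}

The purpose of this paper is to determine how a closed random surface fluctuates when it is forced to capture a large volume. Following a proposal of Shlosman, Hammond and Peres \cite{HP} modelled the boundary of a planar droplet by a Brownian loop of duration $T$ conditioned to enclose area $\pi T^2$. They showed that the loop stays within $T^{2/3+\epsilon}$ of a circle, and they predicted the orders $T^{2/3}$ and $T^{1/3}$ for its facets and its local roughness. A Brownian loop is the Gaussian map from a circle to the plane whose action is the Dirichlet energy. We raise both dimensions by one.

Let $\Sp$ be the unit sphere, with geodesic distance $d$ and discs $D(x,s)$. Let $H$ be the space $W^{1,2}(\Sp;\R^3)$ modulo constants, with
\[
 \ip{f}{f'}=\int_{\Sp}\nabla f\cdot\nabla f',\qquad \|f\|^2=\ip{f}{f}.
\]
Let $\Phi$ be the standard Gaussian on $H$, that is, the $\R^3$-valued Gaussian free field. Fix a smooth even function $k\ge0$ supported in $(-1,1)$, with $k(0)>0$. Let $K_sf(x)$ be the average of $f$ against the probability density proportional to $k(d(x,\cdot)/s)$, and put $K=K_{1/N}$. Then $K\Phi$ is a smooth closed surface, defined up to translation. By conformal invariance, it is the free field on a sphere of radius $N$, smoothed at unit scale.

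A phase boundary separates two phases, and the phase changes each time that the boundary is crossed. For a Lipschitz map $f:\Sp\to\R^3$, we therefore define the \emph{droplet} $\Omega(f)$ to be the set of points off the range of $f$ about which $f$ has odd winding number. We write $\vol(f)$ for its Lebesgue measure. Fix $\alpha>0$ and set $R=\alpha N$. Our conditioning is
\[
 \mathcal C=\Big\{\vol(K\Phi)\ge \tfrac43\pi R^3\Big\},
\]
and $X$ denotes $K\Phi$ conditioned on $\mathcal C$. As in \cite{HP}, the radius of the droplet is proportional to the size of the parameter space. The stretching imposed by the conditioning is then comparable to the microscopic noise, and we cannot assume that the surface is embedded.

Let $\rin(X)$ be the greatest radius of an open ball in $\Omega(X)$, and let $\rout(X)$ be the least radius of a closed ball containing the range of $X$.

\begin{theorem}\label{tglobal}
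For every $\alpha>0$, as $N\to\infty$,
\[
 \frac{\rout(X)-R}{\log N}\to\sqrt{\frac2\pi}
 \qquad\text{and}\qquad
 \frac{R-\rin(X)}{\log N}\to\sqrt{\frac2\pi}
\]
in probability. Moreover, $\P(\mathcal C)=\exp\{-4\pi R^2+O((\log N)^C)\}$ for some constant $C$.
\end{theorem}

We also identify the limiting law of the fluctuation. Let $Y_{\ell m}$ be the real spherical harmonics, orthonormal in $L^2(\Sp)$.

\begin{theorem}\label{tfield}
The surface $X$ may be coupled with a random conformal diffeomorphism $\psi$ of $\Sp$ and a random point $y_0\in\R^3$ so that the following hold. With probability tending to one, $|X(\psi^{-1}x)-y_0-Rx|\le(\log N)^C$ for all $x\in\Sp$. The radial displacement
\[
 h(x)=|X(\psi^{-1}x)-y_0|-R
\]
has coefficients $\int hY_{\ell m}$ that converge jointly in distribution to independent centred normal variables. Their variance is zero for $\ell=0,1$, and is
\[
 \frac1{(\ell-1)(\ell+2)}\qquad\text{for }\ell\ge2.
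\]
\end{theorem}

The local deviation is measured against the convex hull, as in the plane. Let $\mathcal L(X)$ be the length of the longest line segment in $\partial(\conv X)$. The maximum local roughness $\MLR(X)$ is the greatest distance from a point of the range of $X$ to $\partial(\conv X)$.

\begin{theorem}\label{tlocal}
For every $\alpha>0$,
\[
 \frac{\MLR(X)}{\log N}\to\sqrt{\frac3\pi}
\]
in probability. There are constants $c,C>0$ such that, with probability tending to one,
\[
 c\sqrt{N\log N}\le\mathcal L(X)\le C\sqrt{N\log N}.
\]
\end{theorem}

\noindent{\bf An outline of the proof.}
The least-energy maps with the required volume are the conformal parametrizations of a round sphere. They form a non-compact family, and the smoothing breaks this symmetry only weakly. In Section \ref{smacro}, we use Gaussian isoperimetry and a stability theorem for the M\"obius group to attach such a parametrization $\psi$ to the conditioned field. We then write $\Phi\circ\psi^{-1}=R\iota+\xi$, where $\iota(x)=x$.

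The main difficulty is that the volume is not a polynomial in $\xi$, because the surface folds. A direct estimate for the volume of the folds leaves an error of order at least $N$ in the exponent of the probability. This would bound the fluctuation only by about $N^{1/2}$. In Section \ref{stools}, we write the volume as the signed volume of a smoothed surface plus roughly $N^2$ local corrections. Each correction changes sign under reflections of $\R^3$, since a reflection in the tangent plane exchanges the two phases. The corrections are thus nearly centred, and a Brascamp--Lieb inequality shows that their sum has square-root cancellation. This reduces the error in the exponent to a power of $\log N$ (Proposition \ref{pcompare}).

It follows that any event that is sufficiently improbable for the free field is improbable for $\xi$. We then use the reflection symmetry a second time, to show that the corrections hardly change when $\xi$ is shifted by a normal vector field. This gives Gaussian bounds with the exact variance (Proposition \ref{pshift}). The theorems are deduced in Section \ref{sproofs}.

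\medskip
\noindent{\bf Remark.}
Throughout, $N$ is large, $L=\log N$ and $\mu=\sqrt{2/\pi}$. Constants may depend on $\alpha$ and $k$. We write $\pl$ for a quantity that is at most a fixed power of $L$. All estimates are uniform in the maps and fields that satisfy the stated hypotheses.

\subsection{Comparisons and heuristic arguments}

Planar droplets are well understood. The Wulff construction for the low-temperature Ising model is due to Dobrushin, Koteck\'y and Shlosman \cite{DKS}. The cube-root scale of local roughness was studied by Alexander \cite{Al} and by Uzun and Alexander \cite{UA}. For the random cluster droplet, Hammond \cite{Ha} obtained the orders $n^{1/3}(\log n)^{2/3}$ and $n^{2/3}(\log n)^{1/3}$ for the maximum local roughness and facet length. D'Alimonte and Panis \cite{DP} treat typical facets in a random walk model.

In three dimensions, Bodineau \cite{Bo} and Cerf and Pisztora \cite{CP} established the Wulff shape of the Ising droplet in the $L^1$ sense. Limit shapes for droplets that are graphs over a wall appear in \cite{BD,DGI}. Laslier and Lubetzky \cite{LL} have recently proved a free field limit for tilted Ising interfaces on a torus. For a closed droplet, the spectrum in Theorem \ref{tfield} is the classical prediction of capillary wave theory; see \cite{MS}. We know of no earlier published derivation of it, or of sharp uniform fluctuations, for a closed surface that is allowed to fold.

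The scales in Theorem \ref{tlocal} come from a competition between curvature and fluctuation. Over a distance $s$, the sphere leaves its tangent plane by about $s^2/N$, while a two-dimensional free field oscillates by about $\log s$. The two balance at $s=\sqrt{N\log N}$. There are $N^{3+o(1)}$ pairs of unit cells within this distance of each other, and their height differences have variance about $\frac1{2\pi}\log N$. The largest such difference should be $\sqrt{3/\pi}\log N$. The planar exponents $2/3$ and $1/3$ thus become $1/2$ and $0$.

Our results concern this Gaussian model, and we make no claim about the Ising droplet. Note also that \cite{HP} conditions on the area of all bounded components of the complement of the loop, whereas we count only the components in the odd phase. The two notions agree for embedded surfaces. Our proof uses the locality and symmetry of the parity rule, and it does not treat the filled hull.

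\section{Understanding how the surface $X$ fluctuates}

\subsection{The macroscopic profile of the range of $X$}\label{smacro}

Let $n_f(y)$ be the winding number of $f$ about $y$, and let $V(f)=\int_{\R^3}n_f$ be the signed volume. The differences $|\vol(f)-\vol(f')|$ and $|V(f)-V(f')|$ are both at most $\int|n_f-n_{f'}|$.

\begin{lemma}\label{lwind}
Let $f,f':\Sp\to\R^3$ be Lipschitz.
\begin{itemize}
\item[(i)] $\int|n_f-n_{f'}|\le\int|f-f'|\,(|\nabla f|^2+|\nabla f'|^2)$.
\item[(ii)] If $f=f'$ off a set $W$, then $\int|n_f-n_{f'}|\le C\big(\int_W|\nabla f|^2+|\nabla f'|^2\big)^{3/2}$.
\item[(iii)] $\big(\int n_f^+\big)^{2/3}+\big(\int n_f^-\big)^{2/3}\le(\frac43\pi)^{2/3}\,\|f\|^2/(8\pi)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply the area formula to the straight-line homotopy from $f$ to $f'$. The total variation of $n_f$ is at most the area of $f$, and hence at most $\frac12\|f\|^2$. In (ii), the total variation of $n_f-n_{f'}$ is at most the sum of the areas of $f|_W$ and $f'|_W$. Parts (ii) and (iii) follow from the isoperimetric inequality, applied to each level set of these integer-valued functions.
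\end{proof}

We have $V(f)=\frac16\Lambda(f,f,f)$, where, in a positive orthonormal frame,
\[
 \Lambda(f_1,f_2,f_3)=\int f_1\cdot(\partial_1f_2\times\partial_2f_3+\partial_1f_3\times\partial_2f_2).
\]
Integration by parts shows that $\Lambda$ is symmetric and ignores additive constants. From the definition, and from polarizing Lemma \ref{lwind}(iii),
\begin{equation}\label{elambda}
 |\Lambda(f_1,f_2,f_3)|\le C\min\big\{\|f_1\|_\infty\|f_2\|,\ \|f_1\|_2\|\nabla f_2\|_\infty,\ \|f_1\|\,\|f_2\|\big\}\,\|f_3\| .
\end{equation}
Note that $\|\iota\|^2=8\pi$ and $\Lambda(\iota,\iota,f)=\ip{\iota}{f}=2\int x\cdot f$. We set
\[
 Q(f)=\Lambda(\iota,f,f),\qquad J(f,f')=\ip{f}{f'}-2\Lambda(\iota,f,f').
\]
Let $\Pi_0$ be the orthogonal projection in $H$ onto the six-dimensional space of conformal Killing fields. Let $\Pi$ be the projection onto the span of these fields and $\iota$. We call a smooth function $\varphi:\Sp\to\R$ \emph{reduced} if it has no harmonic component of degree $0$ or $1$. The next computation is classical; see \cite{LZ}.

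\begin{lemma}\label{lhess}
We have $Q(f)\le\frac13\|f\|^2+\|\Pi f\|^2$. If $\varphi$ is reduced, then $\Pi(\varphi\iota)=0$ and
\[
 J(f,\varphi\iota)=\int(x\cdot f)\,(-\Delta-2)\varphi .
\]
\end{lemma}

\begin{proof}
We may write $\Lambda(\iota,f,f')=\int f\cdot\mathsf Af'$, where $\mathsf A(\varphi x)=2\varphi x-\nabla\varphi$, and $\mathsf Au=({\rm div}\,u)x+u$ for tangent fields $u$. Let $\varphi$ be a harmonic of degree $j$. The fields
\[
 (j+1)\varphi x-\nabla\varphi,\qquad x\times\nabla\varphi,\qquad j\varphi x+\nabla\varphi
\]
have harmonic components of degrees $j+1$, $j$ and $j-1$. They are eigenvectors of $\mathsf A$ with eigenvalues $j+2$, $1$ and $1-j$, and such fields span $L^2$. On them, $Q(f)/\|f\|^2$ equals $1/(j+1)$, $1/(j(j+1))$ and $-1/j$. The fields with $j\le1$ span the range of $\Pi$ modulo constants. This gives the first two claims. For the last, use $-\Delta(\varphi x)=(2\varphi-\Delta\varphi)x-2\nabla\varphi$.
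\end{proof}

Let $\mathcal G$ be the group of conformal diffeomorphisms of $\Sp$, of either orientation, with Haar measure $d\psi$. Composition with $\psi\in\mathcal G$ is unitary on $H$. It preserves $\vol$ and the law of $\Phi$. Write $|\psi'|$ for the conformal factor and $\gamma=\gamma(\psi)$ for its maximum. For some $x_0$,
\begin{equation}\label{emob}
 1/|\psi'(x)|=\gamma^{-1}\cos^2\big(\tfrac12d(x,x_0)\big)+\gamma\sin^2\big(\tfrac12d(x,x_0)\big).
\end{equation}
The set $\{\gamma\le N\}$ is covered by $N^{O(1)}$ translates of any fixed neighbourhood of the identity. We use the following stability theorem of Luckhaus and Zemas \cite[Theorem 1.4]{LZ}, in the form stated in \cite{GLZ}. If $f\in H$ and $|V(f)|=\frac43\pi s^3>0$, then
\begin{equation}\label{estab}
 \inf_{\psi\in\mathcal G}\|f/s-\psi\|^2\le C\Big(\big(\|f\|^2/(8\pi s^2)\big)^{3/2}-1\Big).
\end{equation}

The operator $K$ acts on each harmonic by a multiplier in $[-\frac12,1]$. For the lower bound, sum a harmonic over the vertices of a uniformly rotated equilateral triangle and take the mean square. Let $\Gamma(\psi)=\ip{\psi}{\psi-K\psi}$, and let $K(x,y)$ be the kernel of $K$. The identities $-\Delta\psi=2|\psi'|^2\psi$ and $|\psi(x)-\psi(y)|^2=|\psi'(x)||\psi'(y)||x-y|^2$ give
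\begin{equation}\label{ecost}
 \Gamma(\psi)=\iint|\psi'(x)|^3|\psi'(y)|\,|x-y|^2K(x,y)\,dx\,dy\ \ge\ c\min\{1,\gamma^2/N^2\}.
\end{equation}
The inequality follows by restricting to $d(x,x_0)\le1/\gamma$ and using (\ref{emob}). Also $\Gamma(\iota)=O(N^{-2})$.

We will twice use Borell's inequality \cite{Bor}. If $\P(\Phi\in G)\ge\frac12$, then, with probability at least $1-e^{-t^2/2}$, we have $\Phi=g+\eta$ for some $g\in G$ and some $\eta\in H$ with $\|\eta\|\le t$.

\begin{definition}
For $\psi\in\mathcal G$, let $\xi_\psi=\Phi\circ\psi^{-1}-R\iota$. We call $\psi$ \emph{admissible} if
\[
 \gamma(\psi)\le N^{0.6},\qquad\|\Pi_0\xi_\psi\|\le1,\qquad|\ip{\iota}{\xi_\psi}|\le L^7 .
\]
Let $\omega(\Phi)\le N^{O(1)}$ be the Haar measure of the set of admissible maps.
\end{definition}

This is the method of collective coordinates. The next lemma shows that it introduces almost no bias.

\begin{lemma}\label{lgauge}
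There are a constant $c_0>0$ and an event $\mathcal A$, with $\P(\mathcal A^c)\le e^{-4\pi R^2-R/2}$, such that $\omega(\Phi)=(c_0+o(1))R^{-6}$ on $\mathcal A\cap\mathcal C$.
\end{lemma}

\begin{proof}
Give $\mathcal G$ the metric in which $t\mapsto\exp(tu)\circ\psi$ has speed $\|u\|$, for each conformal Killing field $u$. Let $G_0$ be the set of mean-zero fields $g$ with the following properties: $\|Kg\|_\infty\le L^2$; $\|\nabla Kg\|_\infty\le NL^2$; and the function $\psi\mapsto\ip{g}{\psi}$ and its first two derivatives are bounded by $L^2$ on $\{\gamma\le N\}$. For $g=\Phi$, this last function is a smooth stationary Gaussian field on $\mathcal G$. Gaussian tail bounds on $N^{O(1)}$ cells thus give $\P(\Phi\in G_0)\to1$. Let $\mathcal A$ be the event that $\Phi=g+\eta$ with $g\in G_0$ and $\|\eta\|^2\le8\pi R^2+R$. Borell's inequality gives the bound on $\P(\mathcal A^c)$.

Suppose that $\mathcal A\cap\mathcal C$ occurs, and put $\epsilon=L^6/N$. By Lemma \ref{lwind}(i), $\vol(K\eta)\ge\frac43\pi R^3(1-C\epsilon)$. Let $p\ge q$ be the integrals of $n_{K\eta}^{\pm}$, divided by $\frac43\pi R^3$. Then
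\[
 p+q\ge1-C\epsilon,\qquad p^{2/3}+q^{2/3}\le\|K\eta\|^2/(8\pi R^2)\le1+C\epsilon .
\]
Since $(p+q)^{2/3}\le p^{2/3}+\frac23q^{2/3}$, we have $q^{2/3}\le C\epsilon$. Hence $|V(K\eta)|/(\frac43\pi R^3)$ and $\|K\eta\|^2/(8\pi R^2)$ are both $1+O(\epsilon)$. By (\ref{estab}), some $\psi_0\in\mathcal G$ satisfies $\|K\eta-R\psi_0\|^2\le C\epsilon R^2$. The bound on the multipliers gives
\[
 \|\eta-K\eta\|^2\le2\ip{\eta}{\eta-K\eta}\le4\big(\|\eta\|^2-\|K\eta\|^2\big)\le C\epsilon R^2 .
\]
Thus $\eta'=\eta-R\psi_0$ has $\|\eta'\|^2\le CNL^6$, and $\Gamma(\psi_0)\le C\epsilon$. By (\ref{ecost}), $\gamma(\psi_0)^2\le CNL^6$. Expanding $\|R\psi_0+\eta'\|^2=8\pi R^2+O(NL^6)$ gives $|\ip{\eta'}{\psi_0}|\le CL^6$.

Let $F(\psi)=\ip{\Phi}{\psi}$. Then $\ip{\iota}{\xi_\psi}=F(\psi)-8\pi R$ and $\|\Pi_0\xi_\psi\|=|\nabla F(\psi)|$. Moreover,
\[
 F(\chi\circ\psi_0)=8\pi R-\tfrac12R\|\chi-\iota\|^2+\ip{g+\eta'}{\chi\circ\psi_0}.
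\]
The last term is $O(L^6)$ at $\chi=\iota$. It is $O(N^{1/2}L^3)$, together with its first two derivatives, when $\gamma(\chi\circ\psi_0)\le N$. Admissibility therefore forces $\|\chi-\iota\|=o(1)$, so that $\chi$ is close to the identity. There, $F/R$ is a $C^2$-small perturbation of a function with a non-degenerate maximum at $\iota$. It has a unique critical point nearby, at distance $O(N^{-1/2}L^3)$ from $\iota$. By the inverse function theorem, the nearby set $\{|\nabla F|\le1\}$ has measure $(c_0+o(1))R^{-6}$. On this set, $F=8\pi R+O(L^6)$ and $\gamma\le2\gamma(\psi_0)$, so the other two conditions for admissibility hold.
\end{proof}

\subsection{Tools for the proof}\label{stools}

Under $\P$, the symbol $\xi$ will denote a Gaussian free field. A functional $F(\xi)$ is \emph{local} to a disc $D$ if it depends only on the restriction of $\xi$ to $D$, modulo constants. Given discs $D_i$, we write $\|f\|_i=\|\nabla f\|_{L^2(D_i)}$.

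\begin{lemma}\label{ldecouple}
Let $F_i$ be local to $D_i$ for $1\le i\le n$, and suppose that no point lies in more than $p$ of the discs.
\begin{itemize}
\item[(i)] If $F_i\ge0$, then $\E\prod F_i\le\prod(\E F_i^{2p})^{1/(2p)}$.
\item[(ii)] If $|F_i|\le b_i$, then $\E\exp\{t\sum(F_i-\E F_i)\}\le\exp\{pt^2\sum b_i^2\}$ for $t\in\R$.
\item[(iii)] If $|F_i|\le b_i$, then the function $m_i(f)=\E F_i(f+\xi)$ on $H$ satisfies
\[
 |\partial_um_i|\le Cb_i\|u\|_i,\qquad|\partial_u\partial_{u'}m_i|\le Cb_i\|u\|_i\|u'\|_i .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $P_i$ be the projection onto the orthogonal complement of the functions that are constant on $D_i$. Then $F_i$ is a function of $P_i\xi$. Extending $f|_{D_i}$ by inversion in $\partial D_i$ shows that $\|P_if\|^2\le2\|f\|_i^2$. Hence $\sum P_i\le2p\,I$. Equivalently, the joint covariance of the $P_i\xi$ is at most $2p$ times its block diagonal part. Under this hypothesis, (i) is the Gaussian form of the Brascamp--Lieb inequality \cite[Theorem 1(i)]{CDP}. It extends to infinite dimensions by martingale approximation. Part (ii) follows from (i) and Hoeffding's lemma. Part (iii) follows by differentiating the Cameron--Martin formula.
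\end{proof}

\noindent{\bf Averaging operators.}
Let $s:\Sp\to[N^{-2},N^{-1/3}]$ have Lipschitz constant $o(1)$. Say that $A$ \emph{averages at scale} $s$ if its kernel $A(x,\cdot)$ is a probability density supported in $D(x,Cs(x))$, with $|\nabla_x^jA(x,y)|\le Cs(x)^{-2-j}$ for $j\le2$. The Poincar\'e inequality gives
\begin{equation}\label{eavg}
\begin{gathered}
 |\nabla Af(x)|\le Cs(x)^{-1}\|\nabla f\|_{L^2(D(x,Cs(x)))},\\
 \|Af\|\le C\|f\|,\qquad\|Af-f\|_{L^2(W)}\le C\big(\sup\nolimits_Ws\big)\|f\|
\end{gathered}
\end{equation}
for any set $W$. Suppose that $x\in D(z,\rho)$ and $s(x)\le C\rho$. Let $\bar f$ be the mean of $f$ on any disc in $D(z,\rho)$ of radius at least $N^{-2}$. Summing over dyadic scales gives
\begin{equation}\label{eosc}
 |Af(x)-\bar f|\le CL\,\|\nabla f\|_{L^2(D(z,C\rho))}.
\end{equation}

Now fix $\psi\in\mathcal G$ with $\gamma\le N^{0.6}$, and define $Tf=(K(f\circ\psi))\circ\psi^{-1}$. Then
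\[
 (K\Phi)\circ\psi^{-1}=T(R\iota+\xi_\psi).
\]
The operator $T$ is self-adjoint on $H$. It averages at scale $\delta(x)=|\psi'(\psi^{-1}x)|/N$. Applying (\ref{emob}) to $\psi^{-1}$ shows that $1/(\gamma N)\le\delta\le\gamma/N$ and $|\nabla\delta|\le\gamma/N$. We have $|\nabla^j\psi|\le C\gamma^{j-1}|\psi'|$ for $j\le3$. Since $K$ is radial and commutes with rotations, Taylor expansion gives
\begin{equation}\label{eT}
 |T\iota-\iota|\le C\delta\gamma/N,\qquad|\nabla(T\iota-\iota)|\le C\gamma^2/N^2 .
\end{equation}

Let $w$ be a fixed power of $L$, with $w\ge L^3$. Exponents in $\pl$ may depend on this power. Put
\[
 r=w^2/N,\qquad M=K_r,\qquad S=(1-\theta)T+\theta M .
\]
Here $\theta$ is a fixed smooth function of $\delta(x)/r$ with values in $[0,1]$. It equals $1$ where $\delta\le r$ and $0$ where $\delta\ge2r$. Thus $S$ smooths the surface further just where $T$ leaves it rough. It averages at scale $\max\{\delta,r\}$. From (\ref{eT}), $|\nabla\theta|\le C\gamma/(Nr)$ and $M\iota=(1+O(r^2))\iota$, we obtain
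\begin{equation}\label{eS}
 \|\nabla(S\iota-\iota)\|_\infty\le C(\gamma^2/N^2+r^2).
\end{equation}

The signed volume of the smoothed surface is a cubic polynomial:
\begin{equation}\label{epoly}
 \tfrac2RV\big(S(R\iota+\xi)\big)=2R^2V(S\iota)+R\ip{\iota}{\xi}+\lambda(\xi)+q(\xi)+\tfrac2RV(S\xi),
\end{equation}
where $\lambda(f)=R\Lambda(S\iota,S\iota,Sf)-R\ip{\iota}{f}$ and $q(f)=\Lambda(S\iota,Sf,Sf)$. To estimate the coefficients, note that
\[
 \ip{\iota}{Sf-f}=\ip{T\iota-\iota}{f}+2\int\theta\,x\cdot(Mf-Tf).
\]
The last integral is $O(r\|f\|)$ by (\ref{eavg}). It is $O(r^2)$ when $f=\iota$, because $x\cdot(x-y)=\frac12|x-y|^2$. Together with (\ref{elambda}) and (\ref{eavg})--(\ref{eS}), this gives
\begin{equation}\label{ecoef}
\begin{gathered}
 2R^2V(S\iota)=\tfrac83\pi R^2-R^2\Gamma(\psi)+o(\gamma^2)+O(w^4),\\
 \|\lambda\|\le C(\gamma^2/N+w^2),\qquad q(f)=Q(f)+o(\|f\|^2)\quad(f\in H).
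\end{gathered}
\end{equation}

\begin{definition}
Let $G$ be the set of fields $g$ whose mean-zero representative satisfies
\[
 |Tg|,\,|Sg|\le w,\qquad|\nabla Tg|\le w/\delta,\qquad|\nabla Sg|\le w/r
\]
everywhere, and for which
\[
 \|\Pi g\|\le w,\qquad|\lambda(g)|\le w\|\lambda\|,\qquad|q(g)|\le w^2,\qquad|V(Sg)|\le Nw^2 .
\]
\end{definition}

\begin{lemma}\label{lgood}
We have $\P(\xi\notin G)\le e^{-cw}$.
\end{lemma}

\begin{proof}
By (\ref{eavg}) and (\ref{eosc}), $T\xi(x)$ and $S\xi(x)$ have standard deviation $O(L)$. Their gradients have standard deviations $O(1/\delta)$ and $O(1/r)$. The first six bounds follow from Gaussian tail estimates on $N^{O(1)}$ cells.

The variables $q(\xi)$ and $V(S\xi)$ are centred, since each term of $\Lambda$ involves three different coordinates. By (\ref{elambda}) and the Gaussian Poincar\'e inequality, their variances are at most $C\E\|S\xi\|_2^2\le CL^2$ and $C\E[\|S\xi\|_\infty^2\|S\xi\|^2]\le CL^4/r^2\le N^2$. Finally, a Gaussian polynomial of degree $j\le3$ exceeds $t$ times its $L^2$ norm with probability at most $Ce^{-ct^{2/j}}$ \cite[Theorem 6.7]{Ja}.
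\end{proof}

\noindent{\bf The local corrections.}
Take a maximal $r/2$-separated set in $\Sp$, and a smooth partition of unity subordinate to the discs of radius $r$ about its points, with gradients $O(1/r)$. Let $z_1,\dots,z_n$ be the points whose discs meet $\{\theta>0\}$, and let $\chi_1,\dots,\chi_n$ be the corresponding functions. Note that $n\le Cr^{-2}$ and that $\delta\le3r$ on $D(z_i,20r)$. Define
\[
 T_i=S+(\chi_1+\dots+\chi_i)(T-S).
\]
Then $T_0=S$ and $T_n=T$. At each point, $T_if$ is a convex combination of $Tf$ and $Sf$. The maps $T_if$ and $T_{i-1}f$ agree off $D(z_i,r)$. We want a local version of $\vol(T_if)-\vol(T_{i-1}f)$.

\begin{definition}
Write $z=z_i$, let $\pi_z$ be the orthogonal projection onto $z^\perp$, and let $a(x)=Sf(z)+\nabla Sf(z)\,\pi_zx$. Say that $f$ is \emph{flat} at $z$ if both singular values of $\nabla Sf(z)$ lie in $[R/2,2R]$, and $|Tf-a|,|Sf-a|\le Rr$ on $D(z,20r)$.

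In this case, let $\nu$ be the unit vector along $\partial_1Sf(z)\times\partial_2Sf(z)$. Let $\mathcal B$ be the ball of radius $3Rr$ about $Sf(z)$. For $j\in\{i-1,i\}$ and almost every $y\in\mathcal B$, let $e_j(y)\in\{0,1\}$ be the parity of the number of $x\in D(z,20r)$ with $T_jf(x)\in y+\R_+\nu$. Set
\[
 U_i(f)=\int_{\mathcal B}(e_i-e_{i-1}).
\]
If $f$ is not flat at $z$, set $U_i(f)=0$. Finally, put $\mathcal U(\xi)=\frac2R\sum_iU_i(R\iota+\xi)$.
\end{definition}

Clearly $|U_i|\le Cw^6$. Choose a constant $C_1$ so large that $U_i$ is local to $D(z_i,C_1r/2)$, and put $D_i=D(z_i,C_1r)$. These discs have bounded overlap. For $f\in H$, let $m_i(f)=\E U_i(f+\xi)$.

\begin{lemma}\label{lodd}
If $f$ maps $D_i$ into a plane, then $m_i(f)=0$. Moreover,
\[
 \log\E\,e^{t\,\mathcal U(\xi)}\le C(1+t^2)w^{12}\qquad(t\in\R).
\]
\end{lemma}

\begin{proof}
Let $O$ be a linear reflection of $\R^3$. We claim that $U_i(Of)=-U_i(f)$ for every field $f$. Flatness is preserved by $O$, while $\nu$ is replaced by $-O\nu$. Suppose that $f$ is flat. After projection along $\nu$, the curve $T_jf(\partial D(z_i,20r))$ winds once around the image of $\mathcal B$. For almost every $y\in\mathcal B$, the whole line $y+\R\nu$ is therefore crossed an odd number of times. Reversing the ray replaces $e_j$ by $1-e_j$, which proves the claim.

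If $f(D_i)$ lies in a plane, choose $O$ so that $Of-f$ is constant on $D_i$. Since $O\xi$ has the law of $\xi$, we get $m_i(f)=-m_i(f)$.

In particular $m_i(R\pi_{z_i})=0$. Since
\begin{equation}\label{ecurv}
 \|R\iota-R\pi_{z_i}\|_i\le CRr^2,
\end{equation}
Lemma \ref{ldecouple}(iii) gives $|m_i(R\iota)|\le Cw^6Rr^2$. Hence $|\E\,\mathcal U|\le Cw^6$. Now apply Lemma \ref{ldecouple}(ii), using $n\le CR^2$.
\end{proof}

\begin{lemma}\label{ldecomp}
Let $f=R\iota+g+\eta$, with $g\in G$ and $\eta\in H$. Then
\[
 \Big|\vol(Tf)-V(Sf)-\sum_iU_i(f)\Big|\le\pl\big(\|\eta\|^2+\|\eta\|^3\big).
\]
If $\|\eta\|\le w$, the left-hand side vanishes, and $U_i(f)=\vol(T_if)-\vol(T_{i-1}f)$ for every $i$.
\end{lemma}

\begin{proof}
We first compare $\vol(Sf)$ with $V(Sf)$. By Lipschitz truncation \cite[Section 6.6]{EG}, $S\eta$ agrees with an $R/10$-Lipschitz map $u$ off a set $W$ of measure at most $C\|\eta\|^2/R^2$. By (\ref{eS}) and the definition of $G$, the map $f_1=S(R\iota+g)+u$ differs from $R\iota$ by an $R/2$-Lipschitz map. It thus extends to an orientation-preserving homeomorphism of $\R^3$, and $\vol(f_1)=V(f_1)$. Lemma \ref{lwind}(ii) gives $|\vol(Sf)-V(Sf)|\le C\|\eta\|^3$. If $\|\eta\|\le w$, then $|\nabla S\eta|\le Cw/r=o(R)$, and we may take $W$ to be empty.

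Call $z=z_i$ \emph{calm} if $\|\nabla\eta\|_{L^2(D(z,\rho))}\le R\rho/L^2$ for all $\rho\ge r$. Suppose that $z$ is calm. Use (\ref{eT}) and (\ref{eS}) for $R\iota$, the definition of $G$ for $g$, and (\ref{eavg}) and (\ref{eosc}) for $\eta$. We find that $\nabla Sf(z)=R\nabla\iota(z)+o(R)$, and that
\[
 T_jf(x)=Sf(z)+R(x-z)+o\big(R\max\{d(x,z),r\}\big)
\]
uniformly in $j$ and in $x\in\Sp$. Hence $f$ is flat at $z$, and $\nu=z+o(1)$. Since $(x-z)\cdot z\le0$, no point $T_jf(x)$ with $x\notin D(z,20r)$ lies in $\mathcal B+\R_+\nu$. So $e_j$ is the indicator of $\Omega(T_jf)$ almost everywhere on $\mathcal B$. Both $T_if$ and $T_{i-1}f$ map $D(z,r)$ into $\mathcal B$, and they agree elsewhere. Their winding numbers thus agree outside $\mathcal B$, and
\[
 U_i(f)=\vol(T_if)-\vol(T_{i-1}f).
\]

If $\|\eta\|\le w$, every $z_i$ is calm. In general, the Vitali covering lemma shows that at most $CL^4\|\eta\|^2/(Rr)^2\le C\|\eta\|^2$ of the points are not calm. For any $i$, and $C_1$ large, (\ref{eosc}) shows that $T_if$ and $T_{i-1}f$ map $D(z_i,r)$ into a common ball of radius $C(w^2+L\|\eta\|_i)$. Therefore
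\[
 |\vol(T_if)-\vol(T_{i-1}f)-U_i(f)|\le C(w^6+L^3\|\eta\|_i^3).
\]
Sum this over the points that are not calm, and telescope.
\end{proof}

\begin{prop}\label{pexpand}
If $\xi=g+\eta$ with $g\in G$ and $\|\eta\|\le N^{0.6}$, then
\begin{align*}
 \tfrac2R\Big(\vol\big(T(R\iota+\xi)\big)-\tfrac43\pi R^3\Big)
 ={}&R\ip{\iota}{\xi}-R^2\Gamma(\psi)+Q(\eta)+\mathcal U(\xi)\\
 &+o(\gamma^2+\|\eta\|^2)+O(\pl).
\end{align*}
\end{prop}

\begin{proof}
After multiplication by $2/R$, the error in Lemma \ref{ldecomp} is $o(\|\eta\|^2)$. It remains to estimate the terms in (\ref{epoly}). By (\ref{elambda}), the definition of $G$ and the bound $\|Sg\|\le CN/w$,
\begin{align*}
 |\lambda(\xi)|&\le\|\lambda\|(w+\|\eta\|),\\
 |q(\xi)-q(\eta)|&\le w^2+Cw\|\eta\|,\\
 |V(S\xi)|&\le C\big(Nw^2+N\|\eta\|+w\|\eta\|^2+\|\eta\|^3\big).
\end{align*}
Now use (\ref{ecoef}), the bound $\gamma\le N^{0.6}$, and the inequality $b\|\eta\|\le Lb^2+\|\eta\|^2/L$.
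\end{proof}

\noindent{\bf Comparison with the free field.}
For $\gamma(\psi)\le N^{0.6}$, let $\mathcal C_\psi$ be the set of $\xi$ such that
\[
 \vol\big(T(R\iota+\xi)\big)\ge\tfrac43\pi R^3,\qquad\|\Pi_0\xi\|\le1,\qquad|\ip{\iota}{\xi}|\le L^7 .
\]
By conformal invariance and the Cameron--Martin formula,
\begin{equation}\label{eCM}
 \Q_\psi(A):=\P(\xi_\psi\in A\cap\mathcal C_\psi)=e^{-4\pi R^2}\,\E\big[e^{-R\ip{\iota}{\xi}};\ \xi\in A\cap\mathcal C_\psi\big].
\end{equation}
The measure $d\psi\,\Q_\psi(d\xi)$ has total mass $Z=\E[\omega(\Phi);\mathcal C]$. Let $\Q$ be its normalization, a probability measure on pairs $(\psi,\xi)$.

\begin{prop}\label{pcompare}
\begin{itemize}
\item[(i)] Both $\P(\mathcal C)$ and $Z$ equal $\exp\{-4\pi R^2+O(\pl)\}$.
\item[(ii)] The law of $(R\iota+\xi)\circ\psi$ under $\Q$ is at total variation distance $o(1)$ from the law of $\Phi$ given $\mathcal C$.
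\item[(iii)] There is a constant $C_*\ge3$ such that $\Q(\gamma>L^{C_*})\le e^{-L^2}$. Also $\Q(\xi\in A_\psi)\le e^{-L^2}$ for any measurable family of events with $\P(A_\psi)\le\exp\{-L^{C_*}\}$.
\end{itemize}
\end{prop}

\begin{proof}
Take $w=L^3$. For the lower bound, let $\psi=\iota$. By Lemmas \ref{lgood} and \ref{lodd}, with probability $1-O(e^{-L^2})$ we have $\xi\in G$ and $|\mathcal U|\le\pl$. For any constant $C_2$, the further requirement $L^{C_2}\le R\ip{\iota}{\xi}\le L^{C_2}+1$ leaves probability at least $c/N$. If $C_2$ is large, Proposition \ref{pexpand} with $\eta=0$ then gives $\vol(K(R\iota+\xi))\ge\frac43\pi R^3$. The Cameron--Martin formula yields $\P(\mathcal C)\ge\exp\{-4\pi R^2-\pl\}$. With Lemma \ref{lgauge} and $\omega\le N^{O(1)}$, this proves (ii), and shows that $Z=(c_0+o(1))R^{-6}\P(\mathcal C)$.

For the upper bound, fix $\psi$. Let $\mathsf d(\xi)$ be the least norm of an $\eta\in H$ with $\xi-\eta\in G$. Borell's inequality gives $\P(\mathsf d>t)\le e^{-t^2/2}$. On $\mathcal C_\psi$, this $\eta$ has $\|\Pi\eta\|\le\pl$. If also $\mathsf d\le N^{0.6}$, then Proposition \ref{pexpand}, Lemma \ref{lhess} and (\ref{ecost}) give
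\[
 -R\ip{\iota}{\xi}\le-c\gamma^2+0.4\,\mathsf d^2+\mathcal U+\pl .
\]
By H\"older's inequality and Lemma \ref{lodd},
\[
 \E\big[e^{0.4\,\mathsf d^2+\mathcal U};A\big]\le\big(\E e^{0.45\,\mathsf d^2}\big)^{8/9}\big(\E e^{18\,\mathcal U}\big)^{1/18}\P(A)^{1/18}\le e^{\pl}\P(A)^{1/18}.
\]
The event $\{\mathsf d>N^{0.6}\}$ contributes at most $\exp\{RL^7-N^{1.2}/4\}\P(A)^{1/2}$ to the expectation in (\ref{eCM}). Since $\gamma^2\le N^{1.2}$, we conclude that
\[
 \Q_\psi(A)\le\exp\{-4\pi R^2-c\gamma^2+\pl\}\,\P(A)^{1/18}.
\]
Integrating over $\psi$ completes the proof of (i) and proves (iii).
\end{proof}

From now on we take $w=L^{C_*+1}$. We call an event \emph{negligible} if its $\Q$-probability is $O(e^{-L^2})$, and we discard the negligible event $\{\gamma>L^{C_*}\}$. Then $\delta\le r$ everywhere, so that $S=M$. By Proposition \ref{pcompare}(iii), each of the following holds off a negligible event.
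\begin{itemize}
\item We have $\xi\in G$ and $|\mathcal U(\xi)|\le\pl$.
\item A given polynomial in $\xi$ of degree at most three is bounded by $\pl$ times its $L^2(\P)$ norm. The polynomial may depend on $\psi$.
\item We have $|\ip{\iota}{\xi}|\le N^{-1/2}$. The lower bound follows from Proposition \ref{pexpand} with $\eta=0$. The upper bound follows from (\ref{eCM}) and the lower bound on $Z$.
\end{itemize}

The next result removes the remaining error in the exponent for linear statistics.

\begin{prop}\label{pshift}
Let $v=\varphi\iota$, where $\varphi$ is reduced and may depend on $\psi$. Suppose that
\begin{equation}\label{ev}
 \|v\|\le L,\qquad\int\big(|\nabla v|+|\nabla^2v|\big)\le N^{0.6}.
\end{equation}
There is an event $A$ with negligible complement such that
\[
 \E_\Q\big[F(\xi+v)\,e^{-J(\xi,v)-J(v,v)/2};A\big]\le(1+o(1))\,\E_\Q F(\xi)
\]
for every measurable $F\ge0$ that is unchanged by adding multiples of $\iota$ to $\xi$.
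\end{prop}

\begin{proof}
Define $\Theta\xi=\xi+v+b\iota$, where $b=b(\xi)$ is given by
\[
 8\pi Rb=N^{-1/4}-2\Lambda(\iota,\xi,v)-Q(v).
\]
Off a negligible event, $|b|\le\pl/N$. We will show that, off a negligible event, $\Theta$ increases the volume. For $\xi\in G$, Lemma \ref{ldecomp} gives the exact formula
\begin{equation}\label{eexact}
 \tfrac2R\vol\big(T(R\iota+\xi')\big)=\tfrac2RV\big(M(R\iota+\xi')\big)+\mathcal U(\xi')
\end{equation}
for $\xi'=\xi$ and for $\xi'=\Theta\xi$. We treat the two terms in turn.

\emph{The polynomial term.} Write $M\iota=\kappa\iota$, with $\kappa=1+O(r^2)$. Then
\[
 V\big(M(R\iota+\xi)\big)=\tfrac43\pi R^3\kappa^3+\tfrac12R^2\kappa^3\ip{\iota}{\xi}+\tfrac12R\kappa\,Q(M\xi)+V(M\xi).
\]
Recall that $\ip{\iota}{v}=0$. Adding $v$ to $\xi$ changes $\frac2RV$ by $2\Lambda(\iota,\xi,v)+Q(v)$, plus a polynomial of $L^2(\P)$ norm at most $\pl/N$. To see this, use (\ref{elambda}) and (\ref{eavg}) to remove $M$ from the term in $Q$, and bound $\Lambda(Mv,M\xi,M\xi)$ as in Lemma \ref{lgood}. Adding $b\iota$ next amounts to replacing $R$ by $R+b$ inside $V$. Off a negligible event, this changes $\frac2RV$ by $8\pi Rb+O(\pl/N)$. The total change is thus $N^{-1/4}+O(\pl/N)$.

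\emph{The local terms.} If $\xi\in G$ and $\|u\|,\|u'\|\le2L$, we claim that
\begin{equation}\label{elip}
 |U_i(R\iota+\xi+u)-U_i(R\iota+\xi+u')|\le\pl\|u-u'\|_i .
\end{equation}
Subtract from $u-u'$ its mean on $D_i$, and multiply by a cutoff supported in $D_i$ and equal to $1$ on $D(z_i,C_1r/2)$. The result $\tilde u$ has $\|\tilde u\|\le C\|u-u'\|_i$. By locality, we may replace $u$ by $u'+\tilde u$. By Lemma \ref{ldecomp}, both values of $U_i$ are then differences of volumes. The functions $T_j\tilde u$ are supported in a disc of radius $Cr$ and are bounded by $CL\|\tilde u\|$. All the surfaces involved have gradient at most $N\pl$. So (\ref{elip}) follows from Lemma \ref{lwind}(i).

By (\ref{elip}), adding $b\iota$ changes $\sum U_i$ by at most $\pl|b|\,nr\le\pl$. For the shift by $v$, let $\Delta_i$ be the difference $U_i(R\iota+\xi+v)-U_i(R\iota+\xi)$, truncated at plus or minus the right-hand side of (\ref{elip}). It is local to $D_i$, and no truncation occurs on $G$. Since $\sum\|v\|_i^2\le CL^2$, Lemma \ref{ldecouple}(ii) shows that $|\sum(\Delta_i-\E\Delta_i)|\le\pl$ off a negligible event. Also
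\[
 \E\Delta_i=m_i(R\iota+v)-m_i(R\iota)+O(w^6e^{-cw}).
\]
Put $u_0=R\pi_{z_i}$. Apply the Sobolev--Poincar\'e inequality to $\nabla v$ in the chart $\pi_{z_i}$. It provides a linear function $v_0$ of $\pi_{z_i}x$ with
\[
 \|v_0\|_i\le C\|v\|_i,\qquad\|v-v_0\|_i\le C\int_{D_i}\big(|\nabla v|+|\nabla^2v|\big).
\]
Both $u_0$ and $u_0+v_0$ take values in planes. By Lemma \ref{lodd},
\begin{align*}
 m_i(R\iota+v)-m_i(R\iota)={}&\big[m_i(R\iota+v)-m_i(R\iota+v_0)\big]\\
 &+\big[m_i(R\iota+v_0)-m_i(R\iota)-m_i(u_0+v_0)+m_i(u_0)\big].
\end{align*}
By Lemma \ref{ldecouple}(iii) and (\ref{ecurv}), this is at most $Cw^6(\|v-v_0\|_i+Rr^2\|v\|_i)$ in absolute value. By (\ref{ev}), the sum over $i$ is at most $N^{0.6}\pl$. Hence $\mathcal U(\Theta\xi)-\mathcal U(\xi)=O(N^{-1/3})$ off a negligible event.

\emph{Conclusion.} Let $A$ be the event on which all these estimates hold and $|\ip{\iota}{\xi}|\le1$. By (\ref{eexact}), $\Theta$ increases the volume on $A$. Since $\Pi_0\Theta\xi=\Pi_0\xi$, it maps $A\cap\mathcal C_\psi$ into $\mathcal C_\psi$. The function $b$ is unchanged by adding multiples of $\iota$ to $\xi$, because $\Lambda(\iota,\iota,v)=0$. So $\Theta$ is a shear followed by a translation. By Fubini's theorem and the Cameron--Martin formula,
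\[
 \int F\,d\Q_\psi\ \ge\ \int_AF(\xi+v)\exp\Big\{-\ip{R\iota+\xi}{v+b\iota}-\tfrac12\|v+b\iota\|^2\Big\}\,d\Q_\psi .
\]
On $A$, the exponent equals
\[
 -\ip{\xi}{v}-\tfrac12\|v\|^2-8\pi Rb+o(1)=-J(\xi,v)-\tfrac12J(v,v)+o(1).
\]
It remains to integrate over $\psi$.
\end{proof}

Taking $F=1$, and applying Markov's inequality with suitable multiples of $v$, gives the following bound.

\begin{corollary}\label{ctail}
Fix $\sigma,y>0$. Let $v$ be as in Proposition \ref{pshift}, and suppose that each fixed multiple of $v$ satisfies (\ref{ev}) for large $N$. If $J(v,v)\le(\sigma^2+o(1))L$, then
\[
 \Q\big(|J(\xi,v)|\ge yL\big)\le N^{-y^2/(2\sigma^2)+o(1)} .
\]
\end{corollary}

\section{Proofs of Theorems \ref{tglobal}, \ref{tfield} and \ref{tlocal}}\label{sproofs}

By Proposition \ref{pcompare}(ii), we may work under $\Q$. Choose the additive constant in $\xi$ so that the scalar field $\phi=x\cdot\xi$ has no component of degree one. This differs from the mean-zero choice by at most $\pl$, off a negligible event. Define $y_0$ by $X\circ\psi^{-1}=y_0+T(R\iota+\xi)$. Off a negligible event, (\ref{eT}) and the definition of $G$ give
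\begin{equation}\label{eh}
 |X(\psi^{-1}x)-y_0-Rx|\le\pl,\qquad h(x)=x\cdot T\xi(x)+o(1),\qquad|\nabla h|\le N\pl
\end{equation}
for all $x$. We also have $\int\phi=\frac12\ip{\iota}{\xi}=o(1)$.

\medskip
\noindent{\bf Proof of Theorem \ref{tfield}.}
The first claim is in (\ref{eh}). For a fixed harmonic $Y$, the linear functional $\int Y\,x\cdot(T\xi-\xi)$ has $L^2(\P)$ norm at most $\pl/N$, by (\ref{eavg}). Hence $\int hY=\int\phi Y+o(1)$ off a negligible event. This settles degrees $0$ and $1$.

Take finitely many distinct harmonics $Y_j$ from the basis, of degrees $\ell_j\ge2$. Put $\lambda_j=(\ell_j-1)(\ell_j+2)$ and $v_j=\lambda_j^{-1/2}Y_j\iota$. By Lemma \ref{lhess}, the $v_j$ are orthonormal for $J$, and
\[
 W_j:=J(\xi,v_j)=\lambda_j^{1/2}\int\phi Y_j .
\]
Apply Proposition \ref{pshift} with $v=\sum t_jv_j$. With $F=1$, it shows that the vector $W$ is tight. Let $\vartheta$ be a subsequential limit of its law. For all $t$ and all continuous compactly supported $F\ge0$, the proposition gives
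\[
 \int F(y+t)\,e^{-t\cdot y-|t|^2/2}\,\vartheta(dy)\le\int F(y)\,\vartheta(dy).
\]
Thus no translation increases the measure $e^{|y|^2/2}\vartheta(dy)$. Using both $t$ and $-t$, we see that this measure is translation invariant. So $\vartheta$ is standard normal. \hfill$\Box$

\medskip
We next apply Corollary \ref{ctail} to point values. Let $t_x$ be the kernel $T(x,\cdot)$ with its components of degrees $0$ and $1$ removed. Put $v_x=\varphi_x\iota$, where $\varphi_x$ is the reduced solution of $(-\Delta-2)\varphi_x=t_x$. By Lemma \ref{lhess}, $J(\xi,v_x)=T\phi(x)-\frac1{4\pi}\int\phi$. The linear functional $x\cdot T\xi(x)-T\phi(x)$ has $L^2(\P)$ norm at most $\pl/N$. So, for each $x$,
\[
 h(x)=J(\xi,v_x)+o(1)\qquad\text{off a negligible event}.
\]
On reduced functions, the kernel of $(-\Delta-2)^{-1}$ is $-\frac1{2\pi}\log d(x,y)+O(1)$. Since $\delta=N^{-1+o(1)}$,
\begin{equation}\label{evar}
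\begin{gathered}
 J(v_x,v_x)=\big(\tfrac1{2\pi}+o(1)\big)L,\\
 J(v_x-v_{x'},v_x-v_{x'})\le\big(\tfrac1{2\pi}+o(1)\big)L\quad\text{if }d(x,x')\le LN^{-1/2}.
\end{gathered}
\end{equation}
Fixed multiples of these fields satisfy (\ref{ev}). Indeed $\|v_x\|^2\le2J(v_x,v_x)$, and elliptic regularity gives $\|\varphi_x\|_{W^{2,4/3}}\le C\|t_x\|_{4/3}\le N^{1/2}\pl$.

By the gradient bound in (\ref{eh}), it suffices to control $h$ on a grid of $N^{2+o(1)}$ points. This grid has $N^{3+o(1)}$ pairs at distance at most $LN^{-1/2}$. Corollary \ref{ctail} and a union bound show that, with probability tending to one,
\begin{equation}\label{eupper}
 \max|h|\le(\mu+o(1))L,\qquad
 \max_{d(x,x')\le\frac12LN^{-1/2}}\big(h(x')-h(x)\big)\le\big(\sqrt{3/\pi}+o(1)\big)L .
\end{equation}

For the lower bounds, we use the size of the maximum of the unconditioned field. Given $x_0$ and $\rho$, write
\[
 \zeta_{x_0,\rho}(x)=x_0\cdot\big(T\xi(x)-K_\rho\xi(x_0)\big).
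\]
On $D(x_0,\rho)$, this field is local to $D(x_0,2\rho)$ whenever $\rho\gg\max\delta$.

\begin{lemma}\label{lmax}
Fix $\tau\in(0,1)$, and let $\rho=N^{-\tau+o(1)}$. For any unit vector $e$,
\[
 \max_{D(x_0,\rho)}e\cdot\big(T\xi-K_\rho\xi(x_0)\big)=\big((1-\tau)\mu+o(1)\big)L
\]
in $\P$-probability, uniformly in $x_0$, $e$ and $\psi$.
\end{lemma}

\begin{proof}
Acosta \cite[Theorem 1.1]{Ac} considers centred Gaussian fields on a unit square whose covariance is $-\log\max\{\epsilon,|x-y|\}+O(1)$, and whose increments have variance $O(|x-y|/\epsilon)$ for $|x-y|\le\epsilon$. He shows that the maximum, recentred by $2\log\frac1\epsilon-\frac34\log\log\frac1\epsilon$, has uniformly exponential tails. On $D(x_0,2\rho)$, the scale $\delta$ is constant up to a factor $1+o(1)$. Our field has covariance $\frac1{2\pi}\log(\rho/\max\{\delta(x_0),d(x,y)\})+O(1)$ there, and (\ref{eavg}) gives the bound on increments. Apply the theorem, with $\epsilon$ comparable to $\delta(x_0)/\rho$, to squares inscribed in and circumscribed about $D(x_0,\rho)$.
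\end{proof}

\noindent{\bf Proof of Theorem \ref{tglobal}.}
The estimate for $\P(\mathcal C)$ is Proposition \ref{pcompare}(i). Let $h_*=\max|h|$. By (\ref{eh}), $X$ has winding number $\pm1$ about $y_0$. Thus $\rin\ge R-h_*$ and $\rout\le R+h_*$, and (\ref{eupper}) gives half of each claim.

Fix a small $\tau>0$, put $\rho=N^{-\tau}$, and fix a cap of radius $1/4$. The cap contains of order $N^{2\tau}$ disjoint discs $D(x_0,2\rho)$. By Lemma \ref{lmax}, each of these has $\P$-probability at least $1/2$ of satisfying
\[
 \max_{D(x_0,\rho)}\zeta_{x_0,\rho}\ge(1-2\tau)\mu L .
\]
By Lemma \ref{ldecouple}(i), all of them fail with $\P$-probability at most $\exp\{-cN^{2\tau}\}$. This event is negligible.

Now repeat the argument for (\ref{eupper}), with $K_\rho$ in place of $T$. The variance is $(\frac\tau{2\pi}+o(1))L$, and there are $O(N^{2\tau})$ centres. So $|x_0\cdot K_\rho\xi(x_0)|\le(\tau\mu+o(1))L$ at all of them, with $\Q$-probability tending to one. By (\ref{eh}), the cap then contains a point where $h\ge(1-4\tau)\mu L$. In the same way, it contains a point where $h\le-(1-4\tau)\mu L$. These statements hold simultaneously for a finite family of caps that covers $\Sp$.

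Consider a ball with centre $y_0+y$ that contains the range. A high point in a cap containing $-y/|y|$ is at least as far from $y_0+y$ as from $y_0$. So the radius is at least $R+(1-4\tau)\mu L$. Next consider a ball in $\Omega(X)$ with centre $y_0+y$ and radius at least $R-h_*$. Then $|y|\le2h_*$, so a low point in a cap containing $y/|y|$ is at least as close to $y_0+y$ as to $y_0$. The radius is therefore at most $R-(1-4\tau)\mu L$. If $y=0$, any cap will do. Let $\tau\to0$. \hfill$\Box$

\medskip
The lower bounds in Theorem \ref{tlocal} come from a window that contains an exceptional peak and an exceptional trough. Put $\rho=N^{-1/2}$.

\begin{lemma}\label{lwindow}
Fix $\beta\in(\mu,\sqrt{3/\pi})$ and a sufficiently small $\epsilon>0$. Off a negligible event, there is a point $x_0$ such that $\zeta=\zeta_{x_0,L\rho}$ satisfies
\begin{equation}\label{ewindow}
\begin{gathered}
 \max_{D(x_0,\rho)}\zeta\ge(\beta/2-\epsilon)L,\qquad\min_{D(x_0,\rho)}\zeta\le-(\beta/2-\epsilon)L,\\
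 \max_{D(x_0,L\rho)\setminus D(x_0,\rho)}\zeta\le(\mu/2+\epsilon)L .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_0$, and take $x,x'\in D(x_0,\rho/2)$ with $d(x,x')\ge\rho/4$. Define
\[
 g_x(y)=\log_+\frac{\rho/10}{\max\{d(x,y),1/N\}},\qquad u=\beta(g_x-g_{x'})\,x_0 .
\]
Then $\frac12\|u\|^2=(\pi\beta^2+o(1))L$. Moreover, $Tg_x=g_x+o(L)$ uniformly, and $K_{L\rho}u(x_0)=O(1)$.

Consider $\zeta$ for the field $\xi+u$, where $\xi$ has law $\P$. Each average of $\xi$ that appears has variance $O(L)$, so it is $o(L)$ in probability. Hence $\zeta(x)=(\beta/2+o(1))L$ and $\zeta(x')=-(\beta/2+o(1))L$. By Lemma \ref{lmax}, the third bound in (\ref{ewindow}) holds with probability tending to one.

Apply Lemma \ref{lmax} also to the discs $D(x,N^{-\tau})$, for $\tau$ in a fine finite mesh of $[\frac12,1-\epsilon]$. At distance about $N^{-\tau}$ from $x$, the value of $\zeta/L$ is at most
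\[
 \beta(\tau-\tfrac12)+\mu(1-\tau)=\tfrac12\beta-(\beta-\mu)(1-\tau),
\]
up to an arbitrarily small error. Since $\beta>\mu$, every maximizer of $\zeta$ on $D(x_0,L\rho)$ lies within $N^{\epsilon-1}$ of $x$, with probability tending to one. Likewise, every minimizer lies within $N^{\epsilon-1}$ of $x'$.

Let $\mathcal W_{x,x'}$ be the event that (\ref{ewindow}) holds and that the extrema are located in this way. By the Cameron--Martin formula, $\P(\xi\in\mathcal W_{x,x'})\ge N^{-\pi\beta^2-o(1)}$. We may choose $cN^{2-4\epsilon}$ pairs $(x,x')$ for which these events are disjoint. So (\ref{ewindow}) has $\P$-probability at least $N^{2-\pi\beta^2-5\epsilon}$. For small $\epsilon$, this exceeds $N^{-1+\epsilon}$.

There are $cN/L^2$ disjoint discs $D(x_0,2L\rho)$. By Lemma \ref{ldecouple}(i), the $\P$-probability that (\ref{ewindow}) fails for all of them is at most $\exp\{-cN^\epsilon/L^2\}$. This event is negligible.
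\end{proof}

\noindent{\bf Proof of Theorem \ref{tlocal}.}
Translate so that $y_0=0$, and work on the event that (\ref{eh}), (\ref{eupper}) and (\ref{ewindow}) hold. Write $p(x)=X(\psi^{-1}x)$. The direction of $p(x)$ is within $\pl/N$ of $x$. The convex hull contains the ball of radius $R-h_*$ and lies in the ball of radius $R+h_*$, where $h_*\le L$. Any segment in its boundary avoids the interior of the smaller ball. Hence
\[
 \mathcal L(X)\le4\sqrt{Rh_*}\le C\sqrt{NL}.
\]

Let $\varrho:\Sp\to(0,\infty)$ be the radial function of the hull. At a boundary point, every outer normal makes an angle $O(\sqrt{L/N})$ with the radial direction. So
\begin{equation}\label{erad}
 |\varrho(e)-\varrho(e')|\le C\sqrt{NL}\;d(e,e').
\end{equation}
It follows that the distance from $p(x)$ to $\partial(\conv X)$ equals $\varrho(p(x)/|p(x)|)-|p(x)|+o(1)$.

A boundary point $\varrho(e)e$ is a convex combination of points of the range that lie in a supporting plane through it. Each of these is joined to it by a segment in the boundary, and one of them has norm at least $\varrho(e)$. Thus, for every $e\in\Sp$,
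\begin{equation}\label{eface}
 \text{some $x$ satisfies}\quad|p(x)-\varrho(e)e|\le\mathcal L(X)\quad\text{and}\quad R+h(x)\ge\varrho(e).
\end{equation}
Together with the second bound in (\ref{eupper}), this gives $\MLR(X)\le(\sqrt{3/\pi}+o(1))L$.

For the lower bounds, take $x_0$ from Lemma \ref{lwindow}. By (\ref{eh}), $h=\zeta+h_0+o(1)$ on $D(x_0,L\rho)$, where $h_0$ is a constant. Let $x_+$ and $x_-$ be the maximizer and minimizer of $\zeta$ on $D(x_0,\rho)$. By (\ref{erad}), the value of $\varrho$ in the direction of $p(x_-)$ is at least $R+h(x_+)-C\sqrt L$. Hence
\[
 \MLR(X)\ge h(x_+)-h(x_-)-o(L)\ge(\beta-2\epsilon-o(1))L .
\]
Letting $\epsilon\to0$ and $\beta\to\sqrt{3/\pi}$ proves the first claim.

Finally, fix $\beta$, and fix $\epsilon<(\beta-\mu)/8$. Take $e$ with $d(e,x_0)=c_1\sqrt{L/N}$. If the constant $c_1$ is small enough, (\ref{erad}) gives
\[
 \varrho(e)\ge R+h_0+(\beta/2-2\epsilon)L .
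\]
Suppose that $\mathcal L(X)\le\frac14c_1R\sqrt{L/N}$. The point $x$ in (\ref{eface}) then lies in $D(x_0,L\rho)\setminus D(x_0,\rho)$, and it has $\zeta(x)\ge(\beta/2-2\epsilon-o(1))L$. This contradicts the third bound in (\ref{ewindow}). So $\mathcal L(X)\ge\frac14c_1\alpha\sqrt{NL}$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Ac} J.~Acosta. Tightness of the recentered maximum of log-correlated Gaussian fields. {\em Electron. J. Probab.} 19, 2014. arXiv:1311.2000.

\bibitem{Al} K.~S. Alexander. Cube-root boundary fluctuations for droplets in random cluster models. {\em Comm. Math. Phys.} 224, 2001.

\bibitem{BD} G.~Ben Arous and J.-D. Deuschel. The construction of the $d+1$-dimensional Gaussian droplet. {\em Comm. Math. Phys.} 179, 1996.

\bibitem{Bo} T.~Bodineau. The Wulff construction in three and more dimensions. {\em Comm. Math. Phys.} 207, 1999.

\bibitem{Bor} C.~Borell. The Brunn--Minkowski inequality in Gauss space. {\em Invent. Math.} 30, 1975.

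\bibitem{CP} R.~Cerf and \'A.~Pisztora. On the Wulff crystal in the Ising model. {\em Ann. Probab.} 28, 2000.

\bibitem{CDP} W.-K. Chen, N.~Dafnis and G.~Paouris. Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. {\em Adv. Math.} 280, 2015. arXiv:1306.2410.

\bibitem{DP} L.~D'Alimonte and R.~Panis. Exact cube-root fluctuations in an area-constrained random walk model. arXiv:2311.12780.

\bibitem{DGI} J.-D. Deuschel, G.~Giacomin and D.~Ioffe. Large deviations and concentration properties for $\nabla\varphi$ interface models. {\em Probab. Theory Related Fields} 117, 2000.

\bibitem{DKS} R.~Dobrushin, R.~Koteck\'y and S.~Shlosman. {\em Wulff Construction: A Global Shape from Local Interaction.} Amer. Math. Soc., 1992.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy. {\em Measure Theory and Fine Properties of Functions.} CRC Press, 1992.

\bibitem{GLZ} A.~Guerra, X.~Lamy and K.~Zemas. Optimal quantitative stability of the M\"obius group of the sphere in all dimensions. arXiv:2401.06593.

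\bibitem{Ha} A.~Hammond. Phase separation in random cluster models I and II. arXiv:1001.1527 and arXiv:1001.1528.

\bibitem{HP} A.~Hammond and Y.~Peres. Fluctuation of a planar Brownian loop capturing a large area. {\em Trans. Amer. Math. Soc.} 360, 2008.

\bibitem{Ja} S.~Janson. {\em Gaussian Hilbert Spaces.} Cambridge University Press, 1997.

\bibitem{LL} B.~Laslier and E.~Lubetzky. GFF for 3D Ising interfaces in three moves of Tetris. arXiv:2611.16943.

\bibitem{LZ} S.~Luckhaus and K.~Zemas. Rigidity estimates for isometric and conformal maps from $\mathbb S^{n-1}$ to $\R^n$. {\em Invent. Math.} 230, 2022.

\bibitem{MS} S.~T. Milner and S.~A. Safran. Dynamical fluctuations of droplet microemulsions and vesicles. {\em Phys. Rev. A} 36, 1987.

\bibitem{UA} H.~B. Uzun and K.~S. Alexander. Lower bounds for boundary roughness for droplets in Bernoulli percolation. {\em Probab. Theory Related Fields} 127, 2003.

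\end{thebibliography}
\end{document}
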